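\documentclass[a4paper, reqno]{amsart}

\title[Veldkamp's theorem for Lie superalgebras and ghost centers]{Veldkamp's theorem for Lie superalgebras\\ and ghost centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gev}{\mathfrak{g}_{\bar 0}}
\newcommand{\god}{\mathfrak{g}_{\bar 1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
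\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\begin{abstract}
We determine the center of the enveloping algebra of a basic classical Lie superalgebra in odd characteristic by embedding it in Gorelik's anticenter. This yields Veldkamp's theorem for these superalgebras, the Azumaya locus, and the blocks of all reduced enveloping algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{a}$ be the Lie algebra of a reductive group of rank $r$ over an algebraically closed field $\kk$ of characteristic $p>0$. The enveloping algebra $U(\mathfrak{a})$ is a finite module over its center, and under mild hypotheses three theorems describe this situation. Veldkamp's theorem \cite{Vel, KW, MR} says that the center is the tensor product of the $p$-center and the Harish-Chandra center over their intersection, and that it is free of rank $p^r$ over the $p$-center. Brown and Goodearl \cite{BGl} identify the Azumaya locus with the smooth locus of the center. Brown and Gordon \cite{BGo} classify the blocks of the reduced enveloping algebras, as conjectured by Humphreys.

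The modular representation theory of a basic classical Lie superalgebra $\g$ was developed by Wang and Zhao \cite{WZ, Zhao}. The problem of extending Veldkamp's theorem to $\g$ was taken up in \cite{WZS}. There the center $Z(\g)$ of $U(\g)$ is shown to have the same field of fractions as the subalgebra generated by the $p$-center and the Harish-Chandra center. More recently, Shu, Zheng and Ren \cite{SZR} proved that $Z(\g)$ and $Z(\gev)$ have isomorphic fields of fractions. Both results are birational, and to our knowledge the ring $Z(\g)$ has not been determined in general. The classical proof passes from the field to the ring by normality, and we shall see that normality fails whenever $\g$ has an isotropic root. For the queer Lie superalgebra, which is not basic, see \cite{Queer}.

The anticenter $\A(\g)$ consists of the elements of $U(\g)$ that commute with $\gev$ and anticommute with $\god$. The sum $Z(\g)\oplus\A(\g)$ is Gorelik's ghost center \cite{Gor00}. It contains the Casimir ghost $T$ \cite{ABF, Gor00}, whose Harish-Chandra image is the product of the positive odd roots. Genra \cite{Genra} showed that Kostant's theorem on principal finite $\mathcal{W}$-algebras holds for $\osp_{1|2n}$ once the center is replaced by the ghost center. His proof turns anticentral elements into invariants by multiplying them by one fixed element, and recognizes the products from their Harish-Chandra images. We apply this idea to Veldkamp's theorem. The anticenter inherits that theorem from $\gev$, multiplication by $T$ carries the center into the anticenter, and the Harish-Chandra map recognizes the image.

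Throughout the paper $p>2$, and $\g$ is one of
\begin{equation}\label{eq:list}
\begin{gathered}
\gl_{m|n},\qquad \mathfrak{sl}_{m|n}\ \ (p\nmid m-n),\qquad \osp_{m|2n}\qquad (m,n\geq1),\\
D(2,1;a)\ \ (a\in\kk\setminus\{0,-1\}),\qquad G(3),\ F(4)\ \ (p>3).
\end{gathered}
\end{equation}
Let $G$ be a connected reductive group with Lie algebra $\gev$ acting on $\g$. Let $\h$ be a Cartan subalgebra, $r=\dim\h$, $W$ the Weyl group and $Z_p$ the $p$-center. Set
\begin{equation}\label{eq:Lambda}
\Lambda=\{F\in\kk[\h^*]^W \mid F(\lambda+\alpha)=F(\lambda)\text{ if $\alpha$ is an isotropic root and }(\lambda|\alpha)=0\}.
\end{equation}

\begin{thmA}[Theorems \ref{thm:center} and \ref{thm:free}, Proposition \ref{prop:normal}]\
\begin{enumerate}
\item The Harish-Chandra map is an isomorphism $Z(\g)^G\simeq\Lambda$.
\item Multiplication is an isomorphism $Z_p\otimes_{Z_p^G}Z(\g)^G\simeq Z(\g)$.
\item $Z(\g)$ is free of rank $p^r$ over $Z_p$, with a basis in $Z(\g)^G$. In particular it is Cohen--Macaulay.
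\item The normalization of $Z(\g)$ is isomorphic to $Z(\gev)$, and $Z(\g)$ is normal if and only if $\g=\osp_{1|2n}$.
\end{enumerate}
\end{thmA}

The theorem of Brown and Goodearl needs a correction, which the ghost supplies.

\begin{thmB}[Theorem \ref{thm:Azumaya}, Corollary \ref{cor:smooth}]
$U(\g)$ is Azumaya at a maximal ideal $\m$ of $Z(\g)$ if and only if $\m$ is a smooth point and $T^2\notin\m$. The Azumaya locus differs from the smooth locus exactly when $\g$ is $G(3)$, or $\osp_{m|2n}$ with $m$ odd.
\end{thmB}

\begin{thmC}[Theorem \ref{thm:blocks}]
For every $\chi\in\gev^*$, the blocks of the reduced enveloping algebra $U_\chi(\g)$ correspond bijectively to the equivalence classes of weights lying over $\chi$. The equivalence is generated by $W$ and by $\lambda\sim\lambda+\alpha$ for isotropic roots $\alpha$ with $(\lambda|\alpha)=0$.
\end{thmC}

Linkage principles of this shape were known for representations of the general linear and orthosymplectic supergroups \cite{Kuj, MZ}, where $\chi=0$. We do not treat the algebras excluded from \eqref{eq:list}, such as $\mathfrak{psl}_{n|n}$.

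For Theorem A we first show that $T^{-1}\A(\g)$ is a copy of $Z(\gev)$ containing $Z(\g)$. We then compare $Z(\g)^G$ with $\Lambda$ in codimension one. There it is enough to use the $p$-center, the quadratic Casimir element and an ideal of central elements that comes from characteristic zero. Part (3) needs a separate argument, because $\Lambda$ is usually singular, and we construct an explicit resolution of it. For Theorem B we use that $T$ is a relative trace from $\gev$ to $\g$.
\smallskip

Sect.\,\ref{sec:basic} fixes notation and states the results that we quote. Sect.\,\ref{sec:Verma} treats generic baby Verma modules, and Sect.\,\ref{sec:ghost} computes the anticenter. Theorem A is proved in Sect.\,\ref{sec:center} and Sect.\,\ref{sec:free}, and Theorems B and C in Sect.\,\ref{sec:Azumaya}.

\section{Basic classical Lie superalgebras}\label{sec:basic}

Each $\g$ in \eqref{eq:list} has a non-degenerate even supersymmetric invariant form $(\cdot|\cdot)$. We take $G$ with simply connected derived subgroup. The prime $p$ is good for $G$. Let $H\subset G$ be a maximal torus, $\h$ its Lie algebra and $\Delta$ the set of non-zero weights of $H$ on $\g$. A root and its differential are denoted by the same letter. Define $h_\alpha\in\h$ by $\lambda(h_\alpha)=(\lambda|\alpha)$, and let $\alpha^\perp\subset\h^*$ be its kernel. An odd root $\alpha$ is isotropic exactly when $2\alpha\notin\Delta$.

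Fix a positive system $\Delta_+$, with triangular decomposition $\g=\n_-\oplus\h\oplus\n$ and Weyl vector $\rho$. Choose root vectors with $[e_\alpha,e_{-\alpha}]=h_\alpha$ for $\alpha\in\Delta_+$. Let $N_0$ and $N_1$ be the numbers of even and odd positive roots. Put
\[
N=p^{N_0}2^{N_1},\qquad S=\kk[\h^*],\qquad
t=\prod_{\alpha\in\Delta_+\ \mathrm{odd}}h_\alpha,\qquad
t_0=\prod_{\alpha\in\Delta_+\ \mathrm{isotropic}}h_\alpha .
\]
The following facts are read off from the lists of roots, see \cite{Musson}.
\begin{enumerate}
\item[(R1)] Roots are non-zero in $\h^*$. Two roots are proportional in $\h^*$ only if they are proportional as characters of $H$.
\item[(R2)] The isotropic roots are $W$-conjugate up to sign, and so are the non-isotropic odd roots. We may and do choose $\Delta_+$ so that each of these two classes, if non-empty, contains a simple root.
\item[(R3)] The polynomials $t_0$ and $t^2$ are $W$-invariant.
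\end{enumerate}
Let $P\subset\h^*$ be the $\F_p$-form consisting of the differentials of characters of $H$. It contains $\Delta$ and $\rho$. The finite group $\widetilde W=W\ltimes P$ acts on $\h^*$ by affine maps, and we set $B=S^{\widetilde W}$.

Write $U=U(\g)$, and let $Z=Z(\g)$ be its center as an associative algebra. The $p$-center $Z_p\subset Z$ is generated by the elements $u^p-u^{[p]}$ with $u\in\gev$, and $U$ is free of rank $p^rN^2$ over it. For $\chi\in\gev^*$, let $\m_\chi\subset Z_p$ be the ideal generated by all $u^p-u^{[p]}-\chi(u)^p$, and let $U_\chi(\g)=U/\m_\chi U$. For $\lambda\in\h^*$, let $\chi_\lambda\in\gev^*$ vanish on the root spaces and satisfy $\chi_\lambda(h)^p=\lambda(h)^p-\lambda(h^{[p]})$ on $\h$. Then $\chi_{\lambda+\gamma}=\chi_\lambda$ for $\gamma\in P$. We call $\lambda$ \emph{nonintegral} if $\lambda(\beta^\vee)\notin\F_p$ for all even roots $\beta$.

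For $u\in U$, let $u_\h\in S$ be its projection along $\n_-U+U\n$. The Harish-Chandra map is
\[
\eta\colon U\to S,\qquad \eta(u)(\lambda)=u_\h(\lambda-\rho).
\]
It is multiplicative on $U^H$. An element $u\in U^H$ acts by $\eta(u)(\lambda)$ on every $\n$-invariant vector of weight $\lambda-\rho$.

\begin{theorem}[{\cite{Vel, KW, FP, MR, BGo, Jantzen}}]\label{thm:even}\
\begin{enumerate}
\item The Harish-Chandra map of $\gev$ is a degree preserving isomorphism $U(\gev)^G\simeq S^W$. On $Z_p^G$ it agrees with $\eta$ and has image $B$. The ring $B$ is a polynomial ring, and $S^W$ is free of rank $p^r$ over $B$.
\item $Z(\gev)=Z_p\otimes_{Z_p^G}U(\gev)^G$, and this ring is a normal domain.
\item $Z_p$ is free over $Z_p^G$. The fibers of $\Spec Z_p\to\Spec Z_p^G$ are reduced and irreducible.
\item If $\lambda$ is nonintegral, the fiber through $\chi_\lambda$ is the orbit $G\chi_\lambda$, and $U_{\chi_\lambda}(\gev)$ is semisimple.
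\end{enumerate}
\end{theorem}

We identify $Z_p^G$ with $B$ and set
\[
\oZ=Z_p\otimes_BS^W\simeq Z(\gev),\qquad X=\Spec\oZ .
\]
We write closed points of $X$ as pairs $(\chi,\lambda)$, with $\lambda$ taken modulo $W$.

Let $\OO$ be the ring of Witt vectors of $\kk$. The superalgebra $\g$, its form, its root decomposition and the action of $G$ are reductions of the same data over $\OO$, see \cite{FG}. For $D(2,1;a)$ one lifts $a$ to $\OO$. We write $U_\OO$ and $S_\OO$ for the resulting forms of $U$ and $S$. The map $S_\OO^W\to S^W$ is surjective. For the classical series this is the theorem on symmetric polynomials, and in the other cases $p\nmid|W|$.

\begin{theorem}[{\cite{Kac, Sergeev, Gor04}}]\label{thm:char0}
In characteristic zero, $\eta$ maps the center of $U(\g)$ isomorphically onto the algebra of $W$-invariant polynomials that are constant on every line $\{\lambda+s\alpha\}$ with $\alpha$ isotropic and $\lambda\in\alpha^\perp$. In particular the image contains every $W$-invariant multiple of $t_0$.
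\end{theorem}

\section{Baby Verma modules}\label{sec:Verma}

For $\lambda\in\h^*$ let
\[
M(\lambda)=U_{\chi_\lambda}(\g)\otimes_{U_{\chi_\lambda}(\h\oplus\n)}\kk_{\lambda-\rho},
\]
with even generator $v_\lambda$. It has dimension $N$. In a PBW basis, the matrix of any $u\in U$ depends polynomially on $\lambda$.

More generally, an additive function $\ell\colon\Z\Delta\to\mathbb{R}$ defines a parabolic decomposition $\g=\mathfrak{u}_-\oplus\mathfrak{l}\oplus\mathfrak{u}$. Let $E$ be a finite-dimensional $\mathfrak{l}$-module with a $p$-character $\chi$. Extend $\chi$ by zero, let $\mathfrak{u}$ act by zero, and put $I(E)=U_\chi(\g)\otimes_{U_\chi(\mathfrak{l}\oplus\mathfrak{u})}E$. Suppose that $\zeta\in\h^*$ is orthogonal to the roots of $\mathfrak{l}$ and to no other root. Then each multiple $s\zeta$ defines a one-dimensional $\mathfrak{l}$-module $\kk_{s\zeta}$. The next lemma follows the method of Rudakov \cite{Rud}, which is used for superalgebras in \cite{Zhao}.

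\begin{lemma}\label{lem:simple}
If $E$ is simple as a $\Z_2$-graded module, so is $I(E\otimes\kk_{s\zeta})$ for all but finitely many $s\in\kk$. Moreover, $M(\lambda)$ is simple as an ungraded module for all $\lambda$ in a dense open subset of $\h^*$.
\end{lemma}

\begin{proof}
Put $n_\alpha=p-1$ for even $\alpha$ and $n_\alpha=1$ for odd $\alpha$. Let $y_\pm=\prod e_{\pm\alpha}^{n_\alpha}$ and $d=\sum n_\alpha$, where $\alpha$ runs over the roots of $\mathfrak{u}$. The restricted enveloping algebra of $\mathfrak{u}_-$ is a local Frobenius algebra with socle $\kk y_-$. Hence a non-zero submodule of $I(E\otimes\kk_{s\zeta})$ contains some $y_-\otimes w$ with $w\neq0$. It then contains $y_+y_-\otimes w=1\otimes cw$, where $c\in U(\mathfrak{l})$ is the projection of $y_+y_-$ along $\mathfrak{u}_-U+U\mathfrak{u}$.

When $y_+y_-$ is put in PBW form, each factor from $\mathfrak{l}$ uses at least one letter of $y_+$ and one letter of $y_-$. So $c$ acts on $E\otimes\kk_{s\zeta}$ by a polynomial in $s$ of degree at most $d$. The coefficient of $s^d$ comes from complete pairings of the letters. Since $\zeta([e_\alpha,e_{-\beta}])=0$ for $\alpha\neq\beta$, this coefficient is the non-zero scalar $\pm\prod n_\alpha!\,\zeta([e_\alpha,e_{-\alpha}])^{n_\alpha}$. Thus $c$ is invertible for almost all $s$. In that case every non-zero submodule meets $1\otimes E$, which proves the first assertion.

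For $\mathfrak{l}=\h$ the same argument shows that $c\in S$ is non-zero, and that $M(\lambda)$ is simple whenever $c(\lambda-\rho)\neq0$.
\end{proof}

Fix a dense open $P$-stable set $\Omega\subset\h^*$ such that every $\lambda\in\Omega$ is nonintegral, has $t(\lambda)\neq0$ and has $M(\lambda)$ simple. For $\lambda\in\Omega$, the modules $M(\lambda+\gamma)$ with $\gamma\in P$ are pairwise non-isomorphic, as their $\n_-$-coinvariants show. Comparing dimensions gives
\begin{equation}\label{eq:generic}
U_{\chi_\lambda}(\g)\simeq\prod_{\gamma\in P}\End_\kk M(\lambda+\gamma),\qquad\lambda\in\Omega .
\end{equation}
By Theorem \ref{thm:even}, the $G$-conjugates of these $\chi_\lambda$ are dense in $\gev^*$. Since $U$ is free over $Z_p$, we obtain
\begin{equation}\label{eq:faithful}
\text{if $u\in U$ and $g\cdot u$ kills $M(\lambda)$ for all $g\in G$ and $\lambda\in\Omega$, then $u=0$.}
\end{equation}
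A central element acts on these modules by scalars. So $Z$ is purely even.

\begin{lemma}\label{lem:HC}
The restriction of $\eta$ to $Z^G$ is injective and independent of the positive system. Its image lies in $S^W$ and contains $B$, the ideal $t_0S^W$ and the function $C(\lambda)=(\lambda|\lambda)$.
\end{lemma}

\begin{proof}
An element $z\in Z^G$ acts on $M(\lambda)$ by $\eta(z)(\lambda)$, so injectivity follows from \eqref{eq:faithful}. For every positive system, the image of the quadratic Casimir element is $C$ plus a constant.

Let $\eta'$ and $M'(\lambda)$ be defined by another positive system. By \eqref{eq:generic}, for $\lambda\in\Omega$ we have $M'(\lambda)\simeq M(\lambda+\gamma)$ for some $\gamma\in P$. The Casimir element forces $\gamma=0$ outside finitely many hyperplanes. Hence $\eta'=\eta$ on $Z^G$. Taking the positive systems $w\Delta_+$ shows that $\eta(Z^G)\subset S^W$.

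Let $0\neq F\in S^W$, and lift it to $\widetilde F\in S_\OO^W$. By Theorem \ref{thm:char0} there is a central $z\in U_\OO[1/p]$ with $\eta(z)=t_0\widetilde F$. Write $z=p^{-j}z'$ with $z'\in U_\OO\setminus pU_\OO$; then $j\geq0$. The element $z'$ is invariant under the generic fiber of the flat group scheme $G_\OO$, hence under $G_\OO$. Its reduction is therefore a non-zero element of $Z^G$. If $j>0$, this element is killed by $\eta$, which contradicts injectivity. So $j=0$ and $t_0F\in\eta(Z^G)$.
\end{proof}

\begin{lemma}\label{lem:singular}
Let $\alpha$ be an odd simple root and $\lambda\in\alpha^\perp$. Put $k=1$ if $\alpha$ is isotropic and $k=p$ otherwise. Then $e_{-\alpha}^kv_\lambda$ is a non-zero odd $\n$-invariant vector of $M(\lambda)$.
\end{lemma}

\begin{proof}
The vector is non-zero by the PBW theorem. Since $k$ is odd and $2(\rho|\alpha)=(\alpha|\alpha)$,
\[
e_\alpha e_{-\alpha}^kv_\lambda=\Bigl((\lambda|\alpha)-\tfrac k2(\alpha|\alpha)\Bigr)e_{-\alpha}^{k-1}v_\lambda=0 .
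\]
If $2\alpha$ is a root, then $e_{2\alpha}$ is a multiple of $e_\alpha^2$. The other positive root vectors kill $e_{-\alpha}^kv_\lambda$ because $M(\lambda)$ is graded by $\Z\Delta$ and $\alpha$ is simple.
\end{proof}

\section{Ghost centers in characteristic $p$}\label{sec:ghost}

Write $|u|$ for the parity of $u$. The twisted adjoint action of $\g$ on $U$ is
\begin{equation}\label{eq:ad}
\ad'(u)(a)=ua-(-1)^{|u|(|a|+1)}au ,
\end{equation}
and the anticenter $\A=\A(\g)$ is its space of invariants. Propositions \ref{prop:phi} and \ref{prop:HCghost} are due to Gorelik \cite{Gor00} in characteristic zero, and we adapt her proofs. The comparison of induction and coinduction goes back to \cite{BF}.

\begin{proposition}\label{prop:phi}
There is an even element $v\in U$, spanned by products of at most $2N_1$ elements of $\god$ and satisfying $\g v\subset U\gev$, such that
\[
\phi\colon Z(\gev)\to\A,\qquad\phi(z)=\ad'(v)(z)
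\]
is a $G$-equivariant $Z_p$-linear bijection. In particular $\A$ is purely even.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_{2N_1}$ be a basis of $\god$, and let $y_I$ denote the ordered monomials. For a $\gev$-module $E$ we have $\Ind E=U\otimes_{U(\gev)}E=\bigoplus_Iy_I\otimes E$. Let $\pi\colon\Ind E\to E$ be the coefficient of the longest monomial. It is $\gev$-linear because $G$ acts trivially on $\bigwedge^{2N_1}\god$, and it is $G$-equivariant if $E$ is a $G$-module.

We have $\pi(y_Jy_I\otimes e)=0$ if $|I|+|J|<2N_1$. If $|I|+|J|=2N_1$, it equals $\pm e$ when $I$ and $J$ are disjoint, and $0$ otherwise. By triangularity, $\pi$ induces an isomorphism $\Ind E\simeq\Hom_{U(\gev)}(U,E)$. Taking invariants shows that $\pi\colon(\Ind E)^\g\to E^{\gev}$ is bijective. Let $v$ be the combination of the $y_I$ that corresponds to $1$ for the trivial module. It is even by uniqueness. For any $E$, the inverse of $\pi$ is $e\mapsto v\otimes e$.

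Now take $E=U(\gev)$ with the adjoint action. The $\g$-linear map $\Ind E\to U$, $u\otimes a\mapsto\ad'(u)(a)$, sends $y_I\otimes a$ to $2^{|I|}y_Ia$ plus terms of lower PBW degree. So it is bijective. It commutes with $G$ and $Z_p$, and the assertion follows.
\end{proof}

Let $\sigma$ denote the parity operator of a graded module. An element $a\in\A^G$ acts on $M(\lambda)$ by $\eta(a)(\lambda)\,\sigma$. Hence $\eta$ is injective on $\A^G$ by \eqref{eq:faithful}.

\begin{proposition}\label{prop:HCghost}
We have $\eta(\A^G)=tS^W$. After rescaling $v$, the element $T=\phi(1)$ satisfies $\eta(T)=t$.
\end{proposition}

\begin{proof}
Let $a\in\A^G$, and let $\alpha$ and $k$ be as in Lemma \ref{lem:singular}. Applying $a$ to $e_{-\alpha}^kv_\lambda$ gives
\[
\eta(a)(\lambda-k\alpha)=-\eta(a)(\lambda),\qquad\lambda\in\alpha^\perp .
\]
Since $k\alpha\in\alpha^\perp$, we may iterate this $p$ times. As $p$ is odd, $\eta(a)$ vanishes on $\alpha^\perp$. Now $\eta(a)^2=\eta(a^2)$ is $W$-invariant by Lemma \ref{lem:HC}. By (R2), $\eta(a)$ vanishes on $\alpha^\perp$ for all odd roots $\alpha$, and by (R1) it is divisible by $t$.

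Filter $U$ by giving $\gev$ degree $1$ and $\god$ degree $\frac12$. This shows that $\deg\eta(\phi(z))\leq\deg z+N_1$. So $\eta(\phi(1))$ is a non-zero scalar multiple of $t$, and we rescale $v$. For $a\in\A^G$, the polynomial $\eta(a)/t=\eta(aT)/t^2$ is $W$-invariant. Thus $z\mapsto\eta(\phi(z))/t$ is an injective map $U(\gev)^G\to S^W$ that does not raise degrees. It is bijective by Theorem \ref{thm:even} (1).
\end{proof}

By \eqref{eq:faithful}, $T$ is not a zero divisor in $U$. We can now state Veldkamp's theorem for the anticenter.

\begin{theorem}\label{thm:anticenter}
There is a $G$-equivariant $Z_p$-linear bijection $\theta\colon\oZ\to\A$ such that, for $F\in S^W$, $\theta(F)$ is the element of $\A^G$ with Harish-Chandra image $tF$. It satisfies
\begin{equation}\label{eq:theta}
\theta(F)\,\theta(F')=T\,\theta(FF'),\qquad F,F'\in\oZ .
\end{equation}
\end{theorem}

\begin{proof}
Proposition \ref{prop:phi} and Theorem \ref{thm:even} (2) give $\A=Z_p\otimes_B\A^G$. Together with Proposition \ref{prop:HCghost} this defines $\theta$. It suffices to check \eqref{eq:theta} for $F,F'\in S^W$. Then both sides lie in $Z^G$ and have Harish-Chandra image $t^2FF'$.
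\end{proof}

The formula $T=\ad'(v)(1)$ also gives a version of Higman's criterion.

\begin{lemma}\label{lem:Higman}
Let $f\colon M\to M'$ be an even surjection of graded $U$-modules, and suppose that $T$ is invertible on $M'$. If $f$ has an even $\gev$-linear section, it has a $U$-linear section.
\end{lemma}

\begin{proof}
Formula \eqref{eq:ad} defines an action of $\g$ on $\Hom_\kk(M',M)$. Let $s$ be the given section and put $s'=\ad'(v)(s)$. Since $\g v\subset U\gev$, the map $s'$ commutes with $\gev$ and anticommutes with $\god$. Moreover $fs'=\ad'(v)(\mathrm{id})=T$. Hence $s'T^{-1}$ is a $U$-linear section.
\end{proof}

\section{Centers}\label{sec:center}

Multiplication by $T$ maps $Z$ injectively into $\A$. Define
\[
\iota\colon Z\to\oZ,\qquad\theta(\iota(z))=Tz .
\]
By \eqref{eq:theta}, $\iota$ is an injective $G$-equivariant homomorphism of $Z_p$-algebras. It agrees with $\eta$ on $Z^G$. For $F\in\oZ$, the element $\theta(F)$ acts on $M(\lambda)$ by $t(\lambda)F(\chi_\lambda,\lambda)\sigma$. Therefore
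\begin{equation}\label{eq:action}
z\in Z\ \text{ acts on }M(\lambda)\text{ by the scalar }\iota(z)(\chi_\lambda,\lambda).
\end{equation}
This holds first where $t(\lambda)\neq0$, and then everywhere because both sides are polynomial in $\lambda$.

If $\g\neq\osp_{1|2n}$, fix a simple isotropic root $\alpha$ and define
\[
\delta\colon S^W\to\kk[\alpha^\perp],\qquad(\delta F)(\lambda)=F(\lambda)-F(\lambda-\alpha).
\]
By (R2), $\ker\delta=\Lambda$. The map $\delta$ is $\Lambda$-linear, and $B\subset\Lambda$. By (R1)--(R3), the restriction map $S^W\to\kk[\alpha^\perp]$ has kernel $t_0S^W$.

\begin{lemma}\label{lem:hyperplane}
For all $\lambda$ in a dense open subset of $\alpha^\perp$, the following hold.
\begin{enumerate}
\item $\lambda$ is nonintegral and has trivial stabilizer in $\widetilde W$.
\item If $\mu\in\widetilde W\lambda\cap\alpha^\perp$ and $C(\mu)=C(\lambda)$, then $\mu\in W(\lambda+\F_p\alpha)$.
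\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (R1), no even coroot vanishes on $\alpha^\perp$. Suppose that $\lambda\mapsto w\lambda+\gamma$ fixes $\alpha^\perp$ pointwise. Then $\gamma=0$. Since $w$ is orthogonal, $w\lambda=\lambda+c(\lambda|\alpha)\alpha$ on $\h^*$ for some $c\in\kk$. Now $0=C(w\lambda)-C(\lambda)=2c(\lambda|\alpha)^2$, so $w=1$.

(2) Write $\mu=w(\lambda+\gamma)$ with $\gamma\in P$. Then $\lambda+\gamma$ is orthogonal to $w^{-1}\alpha$. There are finitely many pairs $(w,\gamma)$. So for generic $\lambda$, (R1) forces $w^{-1}\alpha=\pm\alpha$. For the same reason, the equation $2(\lambda|\gamma)+(\gamma|\gamma)=0$ must hold identically on $\alpha^\perp$. Hence $\gamma\in\kk\alpha\cap P=\F_p\alpha$.
\end{proof}

\begin{theorem}\label{thm:center}
We have $\eta(Z^G)=\Lambda$ and $\iota(Z)=Z_p\otimes_B\Lambda$. Consequently $Z\simeq Z_p\otimes_{Z_p^G}Z^G$.
\end{theorem}

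\begin{proof}
If $\g=\osp_{1|2n}$, then $t_0=1$ and $\eta(Z^G)=S^W=\Lambda$ by Lemma \ref{lem:HC}, so $\iota$ is onto. Suppose that $\g\neq\osp_{1|2n}$.

We first show that $\iota(Z)\subset Z_p\otimes_B\Lambda$. Since $Z_p$ is free over $B$, the right side is the kernel of
\[
1\otimes\delta\colon\oZ\to Z_p\otimes_B\kk[\alpha^\perp].
\]
Let $z\in Z$, $g\in G$ and $\lambda\in\alpha^\perp$. By Lemma \ref{lem:singular} there is a non-zero homomorphism $M(\lambda-\alpha)\to M(\lambda)$. Applying \eqref{eq:action} to $g^{-1}\cdot z$ gives
\[
\iota(z)(g\chi_\lambda,\lambda)=\iota(z)(g\chi_\lambda,\lambda-\alpha).
\]
By Theorem \ref{thm:even} (3) and (4), the specialization of $(1\otimes\delta)\iota(z)$ at each nonintegral $\lambda\in\alpha^\perp$ is therefore zero. These points are dense, and $Z_p\otimes_B\kk[\alpha^\perp]$ is free over $\kk[\alpha^\perp]$. Hence $(1\otimes\delta)\iota(z)=0$.

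In particular $\Lambda'=\eta(Z^G)$ is contained in $\Lambda$. It remains to prove that $\Lambda'=\Lambda$. Let
\[
\overline B\subset\overline{\Lambda'}\subset\overline\Lambda\subset\kk[\alpha^\perp]
\]
be the restrictions to $\alpha^\perp$. These are finite extensions of domains. By Lemma \ref{lem:hyperplane} (1), the map $\h^*\to\h^*/\widetilde W$ is \'etale at the generic point of $\alpha^\perp$, so the extensions of fraction fields are separable. Since $\Lambda'$ contains $B$ and $C$, Lemma \ref{lem:hyperplane} (2) shows that a general fiber of $\Spec\overline\Lambda\to\Spec\overline{\Lambda'}$ is one point. So $\overline\Lambda$ and $\overline{\Lambda'}$ have the same field of fractions, and $\overline\Lambda/\overline{\Lambda'}$ is a torsion $\overline B$-module.

Because $t_0S^W\subset\Lambda'$, we have $\Lambda/\Lambda'\simeq\overline\Lambda/\overline{\Lambda'}$. Thus the annihilator $J\subset B$ of $\Lambda/\Lambda'$ lies in no prime ideal of height one. Let $F\in\Lambda$. The element
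\[
z=b^{-1}\,(\eta|_{Z^G})^{-1}(bF)\in U\otimes_B\operatorname{Frac}B
\]
does not depend on the choice of $0\neq b\in J$, and $Jz\subset U$. As $U$ is free over the normal ring $B$, it follows that $z\in U$. Since $bz\in Z^G$, we get $z\in Z^G$ and $\eta(z)=F$.
\end{proof}

From now on we identify $Z$ with $\iota(Z)$. Then $T^2=t^2$ and $t_0\oZ\subset Z$.

\begin{proposition}\label{prop:normal}
The normalization of $Z$ is $\oZ$. For a maximal ideal $\m\subset Z$, the ring $Z_\m$ is normal if and only if $t_0\notin\m$.
\end{proposition}

\begin{proof}
The normal domain $\oZ$ is finite over $Z$ and $t_0\oZ\subset Z$. This proves the first assertion, and the second one when $t_0=1$. In the remaining cases $\delta\neq0$, because $\lambda-\alpha\notin W\lambda$ for generic $\lambda\in\alpha^\perp$ by Lemma \ref{lem:hyperplane} (1). So $S^W/\Lambda$ is a non-zero $\Lambda$-submodule of $\kk[\alpha^\perp]$, and its annihilator is $t_0S^W$. By flat base change, the annihilator of $\oZ/Z$ in $Z$ is $t_0\oZ$. This ideal has the same radical as $t_0Z$.
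\end{proof}

\begin{remark}
For $\osp_{1|2n}$, the $G$-invariant part of the ghost center is isomorphic to $S^W\oplus tS^W$. Over $\mathbb{C}$, this is the algebra that is identified with the principal finite $\mathcal{W}$-algebra in \cite{Genra}.
\end{remark}

\section{Supersymmetric polynomials}\label{sec:free}

Condition \eqref{eq:Lambda} is a difference analog of the one defining supersymmetric polynomials in characteristic $p$ \cite{GMZ}. For Cohen--Macaulay properties of related algebras in characteristic zero, see \cite{SV, ER}. We use the following criterion.

\begin{lemma}\label{lem:depth}
Let $B'$ be a polynomial ring in $r$ variables, and let $0\to M\to\mathcal{C}^0\to\dots\to\mathcal{C}^d\to0$ be an exact sequence of finite $B'$-modules. If each $\mathcal{C}^i$ is Cohen--Macaulay of pure dimension $r-i$, then $M$ is projective.
\end{lemma}

\begin{proof}
By the Auslander--Buchsbaum formula, $\mathcal{C}^i$ has projective dimension at most $i$. By descending induction on $i$, so does $\ker(\mathcal{C}^i\to\mathcal{C}^{i+1})$.
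\end{proof}

We first consider $\gl_{m|n}$, $\osp_{2m+1|2n}$ and $\osp_{2m|2n}$, so that $r=m+n$. Normalize $(\epsilon_i|\epsilon_i)=1=-(\delta_j|\delta_j)$ for the standard basis of $\h^*$, and use the coordinates $x_i=(\lambda|\epsilon_i)$ and $y_j=(\lambda|\delta_j)$. Put $\wp(z)=z^p-z$. Then $F\in S^W$ lies in $\Lambda$ if and only if $F|_{x_m=y_n=z}$ depends on $z$ only through $\wp(z)$.

Put $u(z)=z$ for $\gl$ and $u(z)=z^2$ for $\osp$. Let $e=0$, except that for $\osp_{2m|2n}$ we allow $e\in\{0,1\}$. Define
\begin{gather*}
E_{a,b}=(x_1\cdots x_a)^e\,\kk[u(x_1),\dots,u(x_a),u(y_1),\dots,u(y_b)]^{\mathfrak{S}_a\times\mathfrak{S}_b},\\
V=z^e\,\kk[u(z)],\qquad\overline V=V/(V\cap\kk[\wp(z)]).
\end{gather*}
Then $S^W$ is the direct sum of the spaces $E_{m,n}$ over the allowed values of $e$. Since $\wp$ is odd, $\Lambda$ is the direct sum of the spaces $\Lambda\cap E_{m,n}$. The module $\overline V$ is finite and torsion-free over $Q=\kk[u(\wp(z))]$, hence free.

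The substitution $x_a=y_b=z$ defines $\nabla\colon E_{a,b}\to V\otimes E_{a-1,b-1}$, where $\nabla=0$ if $ab=0$. Its $j$-th iterate takes values in $D^jV\otimes E_{a-j,b-j}$, where $D^jV\subset V^{\otimes j}$ is the space of symmetric tensors. For $0\leq i\leq\min(m,n)$ set
\[
\mathcal{C}^i=\textstyle\bigwedge^i\overline V\otimes E_{m-i,n-i},
\]
all products being over $\kk$. Let $d\colon\mathcal{C}^i\to\mathcal{C}^{i+1}$ be $\nabla$ followed by the projection $V\to\overline V$ and the exterior product. Then $d^2=0$, and the kernel of $d$ on $\mathcal{C}^0$ is $\Lambda\cap E_{m,n}$.

\begin{lemma}\label{lem:exact}
The complex $(\mathcal{C}^\bullet,d)$ is exact in positive degrees.
\end{lemma}

\begin{proof}
For two sets of variables put $R(\mathbf{x},\mathbf{y})=\prod_{x\in\mathbf{x},\,y\in\mathbf{y}}(u(x)-u(y))$. The kernel of $\nabla$ on $E_{a,b}$ is $K_{a,b}=R(\mathbf{x},\mathbf{y})E_{a,b}$. We claim that for $0\leq j\leq\min(a,b)$, the map $\nabla^j$ on $E_{a,b}$ induces an isomorphism
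\begin{equation}\label{eq:graded}
\ker\nabla^{j+1}/\ker\nabla^j\simeq D^jV\otimes K_{a-j,b-j}.
\end{equation}
Only surjectivity needs proof. For $g\in D^jV$ and $h\in E_{a-j,b-j}$, consider the following variant of Sylvester's double sums:
\[
F=\sum g(\mathbf{x}')\,h(\mathbf{x}'',\mathbf{y}'')\,R(\mathbf{x}'',\mathbf{y}'')\,
\frac{R(\mathbf{x}',\mathbf{y}'')\,R(\mathbf{x}'',\mathbf{y}')}{R(\mathbf{y}',\mathbf{y}'')\,R(\mathbf{x}'',\mathbf{x}')} .
\]
The sum runs over all decompositions $\mathbf{x}=\mathbf{x}'\sqcup\mathbf{x}''$ and $\mathbf{y}=\mathbf{y}'\sqcup\mathbf{y}''$ with $|\mathbf{x}'|=|\mathbf{y}'|=j$. The function $F/(x_1\cdots x_a)^e$ is symmetric in the $u(x_i)$ and in the $u(y_i)$, and its product with the two Vandermonde determinants is a polynomial. Since $p\neq2$, it is itself a polynomial. So $F\in E_{a,b}$.

Now let $\mathbf{x}$ and $\mathbf{y}$ share a set $\mathbf{z}$ of at least $j$ variables. A term can be non-zero only if $\mathbf{x}''$ and $\mathbf{y}''$ both avoid $\mathbf{z}$. This forces $\mathbf{x}'=\mathbf{y}'=\mathbf{z}$, and then the fraction equals $1$. Hence $\nabla^{j+1}F=0$ and $\nabla^jF=g\otimes hR$, which proves \eqref{eq:graded}.

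For $0\leq s\leq\min(m,n)$, the subspaces $\bigwedge^i\overline V\otimes\ker\nabla^{s-i+1}$ with $i\leq s$ form a subcomplex. These subcomplexes give a finite filtration of $\mathcal{C}^\bullet$. By \eqref{eq:graded}, its $s$-th quotient is the tensor product of $K_{m-s,n-s}$ with
\[
D^sV\to\overline V\otimes D^{s-1}V\to\textstyle\bigwedge^2\overline V\otimes D^{s-2}V\to\dots\to\bigwedge^s\overline V\to0 .
\]
For a surjection $V\to\overline V$ of finite-dimensional spaces, this is dual to the degree $s$ part of the Koszul complex of a basis of $\overline V^*$ in the symmetric algebra of $V^*$. So it is exact in positive degrees, in any characteristic. Our case follows by taking a direct limit.
\end{proof}

\begin{theorem}\label{thm:free}
$\Lambda$ is a free $B$-module of rank $p^r$. Hence $Z$ is free of rank $p^r$ over $Z_p$, with a basis in $Z^G$.
\end{theorem}

\begin{proof}
The rank is $p^r$ because $t_0S^W\subset\Lambda\subset S^W$. By the Quillen--Suslin theorem and Theorem \ref{thm:center}, it suffices to prove that $\Lambda$ is projective over $B$.

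\emph{The cases $\gl$ and $\osp$.} Let $B'\subset B$ be the ring of polynomials symmetric in the $u(\wp(x_i))$ and in the $u(\wp(y_j))$. After $i$ substitutions, an element of $B'$ is symmetric in $u(\wp(z_1)),\dots,u(\wp(z_i))$. Since $D^iQ$ acts on $\bigwedge^i\overline V$, this makes $\mathcal{C}^i$ a $B'$-module, and $d$ is $B'$-linear.

A $Q$-basis of $\overline V$ decomposes $\bigwedge^i\overline V$ into summands $\bigotimes_c\bigwedge^{i_c}Q$ with $\sum i_c=i$. Each $\bigwedge^jQ$ is the space of alternating polynomials in $j$ variables, so it is free of rank one over $D^jQ$. Likewise $E_{m-i,n-i}$ is free of rank one over a polynomial ring in $r-2i$ variables. Hence $\mathcal{C}^i$ is a finite direct sum of polynomial rings in $r-i$ variables, each finite over $B'$. By Lemmas \ref{lem:depth} and \ref{lem:exact}, $\Lambda$ is projective over $B'$. It is then Cohen--Macaulay, and so projective over $B$.

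\emph{The case $\mathfrak{sl}_{m|n}$.} Here $\gl_{m|n}=\mathfrak{sl}_{m|n}\oplus\kk I$, where $I$ is the identity matrix. The rings $\Lambda$ and $B$ for $\gl_{m|n}$ are $\Lambda[I]$ and $B[I^p-I]$. So $\Lambda$ is a direct summand of a projective $B$-module.

\emph{The exceptional cases.} Now $p\nmid|W|$. We give an isotropic root $\alpha$ and a subgroup $W'\subset W$ preserving $\{\pm\alpha\}$ such that $S^W$ restricts onto $\kk[\alpha^\perp]^{W'}$. As before, $x_i=(\lambda|\epsilon_i)$ and $y=(\lambda|\delta_1)$.
\begin{itemize}
\item For $D(2,1;a)$, $\alpha^\perp$ is $x_1+x_2+x_3=0$ and $W'=\{\pm1\}$. The functions $x_1^2,x_2^2,x_3^2$ span the quadratic forms on $\alpha^\perp$.
\item For $G(3)$ we have $x_1+x_2+x_3=0$, and $\alpha^\perp$ is $x_1=y$. The group $W'$ is generated by $-1$ and $x_2\leftrightarrow x_3$. Its invariants are generated by $y^2$ and $(x_2-x_3)^2=2\sum x_i^2-3y^2$.
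\item For $F(4)$, $\alpha^\perp$ is $y=x_1+x_2+x_3$ and $W'=\mathfrak{S}_3\times\{\pm1\}$. Its invariants are generated by $s_1^2,s_2,s_1s_3,s_3^2$, where $s_i$ are the elementary symmetric polynomials in $x_1,x_2,x_3$. The basic $W$-invariants restrict to $s_1^2$, $s_1^2-2s_2$, $s_2^2-2s_1s_3$ and $s_3^2$.
\end{itemize}
Let $L\subset\kk[\alpha^\perp]$ be the subring invariant under translation by $\alpha$. It is a polynomial ring in $r-1$ variables, finite over $B$, and $\kk[\alpha^\perp]/L$ is free over $L$. We obtain an exact sequence
\[
0\to\Lambda\to S^W\to(\kk[\alpha^\perp]/L)^{W'}\to0 .
\]
The last term is a direct summand of the $B$-module $\kk[\alpha^\perp]/L$, so Lemma \ref{lem:depth} applies.
\end{proof}

\section{Azumaya loci and blocks}\label{sec:Azumaya}

By \eqref{eq:generic}, the algebra $U\otimes_{Z_p}\operatorname{Frac}Z_p$ is separable. Its center is the field $\operatorname{Frac}Z$, of degree $p^r$ over $\operatorname{Frac}Z_p$. Hence $U$ is prime of PI degree $N$. By \cite[Proposition 3.1]{BGl}, $U_\m$ is Azumaya over $Z_\m$ if and only if $\m$ kills a simple ungraded $U$-module of dimension $N$. Since $t^2\oZ\subset Z$, the open sets $t^2\neq0$ in $\Spec Z$ and in $X$ coincide. The reduction to codimension one in the next proof follows \cite{BGl}.

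\begin{theorem}\label{thm:Azumaya}
Let $\m$ be a maximal ideal of $Z$. Then $U_\m$ is Azumaya over $Z_\m$ if and only if $T^2\notin\m$ and $Z_\m$ is regular.
\end{theorem}

\begin{proof}
Suppose that $U_\m$ is Azumaya. The parity automorphism fixes $Z$, so by the Skolem--Noether theorem it is conjugation by a unit $a\in U_\m$. This unit commutes with itself, hence is even. After clearing denominators, $a\in\A$ and $a^2\notin\m$. Write $a=\theta(F)$. By \eqref{eq:theta}, $a^2=t^2F^2$ in $\oZ$. Evaluating at a point of $X$ above $\m$ gives $T^2\notin\m$.

By Lemma \ref{lem:Higman}, $M=U/\m U$ is now a direct summand of $U\otimes_{U(\gev)}M$. As $U(\gev)$ has finite global dimension, $M$ has finite projective dimension over $U$. Since $U_\m$ is free over $Z_\m$, the same is true over $Z_\m$. But $M$ is a sum of copies of $Z/\m$, so $Z_\m$ is regular.

Conversely, let $X^\circ$ be the set of smooth points of $X$ with $t^2\neq0$. Since $U$ is free over $Z_p$, it is maximal Cohen--Macaulay over $Z$, hence locally free on $X^\circ$. The non-Azumaya locus in $X^\circ$ is the zero set of the determinant of $U\otimes_ZU^{\mathrm{op}}\to\End_Z(U)$. Suppose that it is not empty. Then the closure of any of its components is a $G$-stable prime divisor $D\subset X$, and no point of $D$ with $t^2\neq0$ is Azumaya.

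By Theorem \ref{thm:even}, the projection $X\to\h^*/W$ is flat with irreducible fibers, and a general fiber is one $G$-orbit. So $D$ is the full preimage of a prime divisor of $\h^*/W$. Let $Y\subset\h^*$ be an irreducible hypersurface lying over that divisor. Then $t$ does not vanish identically on $Y$. To reach a contradiction, we construct a simple module of dimension $N$ on which $Z^G$ acts through some $\lambda\in Y$ with $t(\lambda)\neq0$. It is enough to find a graded simple one generated by a homogeneous highest weight vector. Indeed, $T$ then acts by a non-zero multiple of $\sigma$, so every submodule is graded.

Assume first that $Y$ contains a nonintegral $\lambda$ with $t(\lambda)\neq0$. By Theorem \ref{thm:even} (4) and Lemma \ref{lem:Higman}, $M(\lambda)$ is semisimple as a graded module. It is also indecomposable, being free of rank one over the local algebra $U_0(\n_-)$. So it is graded simple.

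Otherwise $Y$ is a hyperplane $\lambda(\beta^\vee)=c$, with $\beta$ an even root and $c\in\F_p$. Choose $\ell$ vanishing exactly on the roots proportional to $\beta$. Then $\mathfrak{l}$ is $\h+\mathfrak{sl}_2$ or $\h+\osp_{1|2}$. The roots of $\mathfrak{u}$ and the positive multiples of $\beta$ form a positive system; let $\rho'$ be its Weyl vector. Take $\lambda\in Y$ with $t(\lambda)\neq0$. Let $E$ be the baby Verma module of $\mathfrak{l}$ of highest weight $\lambda-\rho'$, for the $p$-character that agrees with $\chi_\lambda$ on $\h\oplus\kk e_\beta$ and equals $1$ on $e_{-\beta}$. Its dimension is $p$ in the first case and $2p$ in the second.

The operator $e_{-\beta}$ is invertible on $E$ and shifts the eigenvalues of $\beta^\vee$ by $-2$. So each non-zero homogeneous part of a graded submodule has dimension at least $p$. In the second case the odd operator $e_{-\beta/2}$ is invertible as well. Hence $E$ is graded simple. By (R1) there is $\zeta\in\beta^\perp$ orthogonal to no root outside $\mathfrak{l}$. For almost all $s$ we have $t(\lambda+s\zeta)\neq0$, and $I(E\otimes\kk_{s\zeta})$ is graded simple of dimension $N$ by Lemma \ref{lem:simple}. By Lemma \ref{lem:HC}, $Z^G$ acts on it through $\lambda+s\zeta\in Y$. This is the required module.
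\end{proof}

\begin{corollary}\label{cor:smooth}
The Azumaya locus of $U(\g)$ equals the smooth locus of $\Spec Z$ if and only if all odd roots of $\g$ are isotropic.
\end{corollary}

\begin{proof}
If $t=t_0$, then $T^2$ does not vanish at any smooth point, by Proposition \ref{prop:normal}. Otherwise let $\alpha$ be a non-isotropic odd root. The preimage in $X$ of the image of $\alpha^\perp$ in $\h^*/W$ is a prime divisor on which $t_0$ is not identically zero. As $X$ is normal, it contains a smooth point with $t_0\neq0$. This is a smooth point of $\Spec Z$ at which $T^2$ vanishes.
\end{proof}

Let $\sim$ be the equivalence relation on $\h^*$ generated by $\lambda\sim w\lambda$ for $w\in W$, and by $\lambda\sim\lambda+\alpha$ for isotropic roots $\alpha$ with $\lambda\in\alpha^\perp$. For $\chi\in\gev^*$, let $\Xi_\chi\subset\h^*$ be the $\widetilde W$-orbit defined by the maximal ideal $\m_\chi\cap B$. These are the weights lying over $\chi$. If $\chi$ is nilpotent, then $\Xi_\chi=P$.

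\begin{theorem}\label{thm:blocks}
The blocks of $U_\chi(\g)$ are in bijection with $\Xi_\chi/{\sim}$. A simple module belongs to the block of $\lambda$ if and only if each $z\in Z^G$ acts on it by $\eta(z)(\lambda)$.
\end{theorem}

\begin{proof}
As in \cite{BGo}, the blocks correspond to the maximal ideals of $Z$ above $\m_\chi$. We recall why. Let $\widehat U$ be the $\m_\chi$-adic completion of $U$. Its center is the completion of $Z$, by flatness. A central idempotent of $U_\chi(\g)$ lifts to an idempotent $e\in\widehat U$. By Nakayama's lemma $e\widehat U(1-e)=(1-e)\widehat Ue=0$, so $e$ is central. Thus the blocks correspond to the primitive idempotents of the completion of $Z$.

By Theorem \ref{thm:center}, these maximal ideals correspond to the maximal ideals of $\Lambda$ above $\m_\chi\cap B$. Each of them is given by evaluation at a point of $\Xi_\chi$, and equivalent points give the same ideal. It remains to separate inequivalent points.

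The ring $\Lambda$ is the common kernel of the $B$-linear maps
\[
S\to S,\ \ F\mapsto wF-F,\qquad S\to\kk[\alpha^\perp],\ \ F\mapsto\bigl(F(\,\cdot+\alpha)-F\bigr)|_{\alpha^\perp},
\]
for $w\in W$ and isotropic $\alpha$. This description persists after tensoring with the completion $\widehat B$ of $B$ at $\m_\chi\cap B$. The rings $S\otimes_B\widehat B$ and $\kk[\alpha^\perp]\otimes_B\widehat B$ are products of complete local rings, indexed by $\Xi_\chi$ and $\Xi_\chi\cap\alpha^\perp$ respectively. So the idempotent of $S\otimes_B\widehat B$ supported on one equivalence class is killed by all these maps, and lies in $\Lambda\otimes_B\widehat B$. Hence distinct classes give distinct maximal ideals of $\Lambda$.
\end{proof}

For example, let $\g=\gl_{m|n}$ and let $\chi$ be nilpotent. The class of $(x,y)\in\F_p^{m+n}$ is determined by the function $\nu(c)=\#\{i\mid x_i=c\}-\#\{j\mid y_j=c\}$. The blocks of $U_\chi(\g)$ are therefore indexed by the functions $\nu\colon\F_p\to\Z$ with $\sum_c\nu(c)=m-n$ and $\sum_c|\nu(c)|\leq m+n$.

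\begin{thebibliography}{WZS}

\bibitem[ABF]{ABF} D.~Arnaudon, M.~Bauer and L.~Frappat, \emph{On Casimir's ghost}, Comm. Math. Phys. 187 (1997).

\bibitem[BF]{BF} A.~D.~Bell and R.~Farnsteiner, \emph{On the theory of Frobenius extensions and its application to Lie superalgebras}, Trans. Amer. Math. Soc. 335 (1993).

\bibitem[BGl]{BGl} K.~A.~Brown and K.~R.~Goodearl, \emph{Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra 198 (1997).

\bibitem[BGo]{BGo} K.~A.~Brown and I.~Gordon, \emph{The ramification of centres: Lie algebras in positive characteristic and quantised enveloping algebras}, Math. Z. 238 (2001).

\bibitem[ER]{ER} P.~Etingof and E.~Rains, \emph{On Cohen--Macaulayness of algebras generated by generalized power sums}, Comm. Math. Phys. 347 (2016).

\bibitem[FG]{FG} R.~Fioresi and F.~Gavarini, \emph{Chevalley supergroups}, Mem. Amer. Math. Soc. 215 (2012).

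\bibitem[FP]{FP} E.~M.~Friedlander and B.~J.~Parshall, \emph{Modular representation theory of Lie algebras}, Amer. J. Math. 110 (1988).

\bibitem[Ge]{Genra} N.~Genra, \emph{Finite $\mathcal{W}$-algebras of $\mathfrak{osp}_{1|2n}$ and ghost centers}, arXiv:2210.16729.

\bibitem[Go1]{Gor00} M.~Gorelik, \emph{On the ghost centre of Lie superalgebras}, Ann. Inst. Fourier 50 (2000).

\bibitem[Go2]{Gor04} M.~Gorelik, \emph{The Kac construction of the centre of $U(\mathfrak{g})$ for Lie superalgebras}, J. Nonlinear Math. Phys. 11 (2004).

\bibitem[GMZ]{GMZ} A.~N.~Grishkov, F.~Marko and A.~N.~Zubkov, \emph{Generators of supersymmetric polynomials in positive characteristic}, J. Algebra 349 (2012).

\bibitem[Ja]{Jantzen} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie Theory, Progr. Math. 228, Birkh\"auser, 2004.

\bibitem[Ka]{Kac} V.~G.~Kac, \emph{Laplace operators of infinite-dimensional Lie algebras and theta functions}, Proc. Nat. Acad. Sci. U.S.A. 81 (1984).

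\bibitem[KW]{KW} V.~G.~Kac and B.~Weisfeiler, \emph{Coadjoint action of a semi-simple algebraic group and the center of the enveloping algebra in characteristic $p$}, Indag. Math. 38 (1976).

\bibitem[Ku]{Kuj} J.~Kujawa, \emph{Crystal structures arising from representations of $GL(m|n)$}, Represent. Theory 10 (2006).

\bibitem[MZ]{MZ} F.~Marko and A.~N.~Zubkov, \emph{Linkage principle for ortho-symplectic supergroups}, J. Algebra 493 (2018).

\bibitem[MR]{MR} I.~Mirkovi\'c and D.~Rumynin, \emph{Centers of reduced enveloping algebras}, Math. Z. 231 (1999).

\bibitem[Mu]{Musson} I.~M.~Musson, \emph{Lie superalgebras and enveloping algebras}, Grad. Stud. Math. 131, Amer. Math. Soc., 2012.

\bibitem[Q]{Queer} \emph{Generators and freeness of the supercenter of the universal enveloping algebra of $\mathfrak{q}(n)$ in odd characteristic}, arXiv:2612.16242.

\bibitem[Ru]{Rud} A.~N.~Rudakov, \emph{On representations of classical semisimple Lie algebras of characteristic $p$}, Math. USSR Izv. 4 (1970).

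\bibitem[Se]{Sergeev} A.~Sergeev, \emph{The invariant polynomials on simple Lie superalgebras}, Represent. Theory 3 (1999).

\bibitem[SV]{SV} A.~N.~Sergeev and A.~P.~Veselov, \emph{Deformed quantum Calogero--Moser problems and Lie superalgebras}, Comm. Math. Phys. 245 (2004).

\bibitem[SZR]{SZR} B.~Shu, L.~Zheng and Y.~Ren, \emph{Birational equivalence of the Zassenhaus varieties for basic classical Lie superalgebras and their purely-even reductive Lie subalgebras in odd characteristic}, arXiv:2410.07292.

\bibitem[Ve]{Vel} F.~D.~Veldkamp, \emph{The center of the universal enveloping algebra of a Lie algebra in characteristic $p$}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972).

\bibitem[WZ]{WZ} W.~Wang and L.~Zhao, \emph{Representations of Lie superalgebras in prime characteristic I}, Proc. Lond. Math. Soc. 99 (2009).

\bibitem[WZS]{WZS} J.~Wei, L.~Zheng and B.~Shu, \emph{Centers of universal enveloping algebras of Lie superalgebras in prime characteristic}, arXiv:1210.8032.

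\bibitem[Zh]{Zhao} L.~Zhao, \emph{Representations of Lie superalgebras in prime characteristic III}, Pacific J. Math. 248 (2010).

\end{thebibliography}

\end{document}
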